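\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Brendle's criterion for the Bryant soliton]{A short proof of Brendle's integral criterion for the Bryant soliton}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Steady Ricci solitons move by diffeomorphisms under the Ricci flow, and they arise as models for its singularities (cf. \cite{Hamilton}). By a steady gradient Ricci soliton we mean a complete, connected Riemannian manifold $(M,g)$ with a smooth function $f$ such that $\Ric = D^2 f$. On such a manifold $R + |\nabla f|^2$ is constant \cite{Hamilton}. The solitons considered here have positive scalar curvature and, as in \cite{Brendle1}, are scaled so that
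\begin{equation}
\label{normalization}
R + |\nabla f|^2 = 1.
\end{equation}

The basic three-dimensional example is due to R.~Bryant \cite{Bryant}; see also \cite[Chapter 1, Section 4]{Chow}. It is a soliton on $\mathbb{R}^3$ whose metric and potential are $O(3)$-invariant, whose sectional curvature is positive, and whose scalar curvature tends to zero at infinity. We need no other facts about it.

H.D.~Cao and Q.~Chen \cite{Cao-Chen} characterized the Bryant soliton as the only non-flat steady gradient soliton which is locally conformally flat. Building on their work, S.~Brendle \cite{Brendle1} characterized it by an integral condition at infinity. To state his result, let $\psi$ be the function on $(0,1)$ for which the Bryant soliton satisfies $\nabla R = -\psi(R) \, \nabla f$, and put
\[u(s) = \log \psi(s) + \int_{\frac{1}{2}}^s \Big ( \frac{3}{2(1-t)} - \frac{1}{(1-t) \, \psi(t)} \Big ) \, dt.\]

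\begin{theorem}[S.~Brendle \cite{Brendle1}]
\label{main.theorem}
Consider a steady gradient Ricci soliton $(M,g,f)$ of dimension $3$ such that $R > 0$ everywhere and $R \to 0$ at infinity. If
\begin{equation}
\label{flux}
\lim_{l \to \infty} \int_{\partial \Omega_l} e^{u(R)} \, \langle \nabla R + \psi(R) \, \nabla f,\nu \rangle = 0
\end{equation}
for some exhaustion of $M$ by bounded domains $\Omega_l$, then $(M,g)$ is isometric to the Bryant soliton. In particular, it is rotationally symmetric.
\end{theorem}

The proof in \cite{Brendle1} rests on a divergence formula involving a three-tensor $B$. That formula degenerates where $R=1$, so it is integrated with the help of asymptotic estimates and a cut-off function. Its sign comes from a comparison argument for an ODE. The outcome is that $B=0$. One then needs two results of \cite{Cao-Chen}: the identification of $B$ with the Cotton tensor, and the classification mentioned above, whose proof uses B.L.~Chen's curvature estimate \cite{Chen} and Hamilton's strong maximum principle. The related results in \cite{CCCMM} and \cite{Leandro-Poveda} pass through the same three-tensor. Deeper uniqueness theorems, which do not assume (\ref{flux}), were later obtained by Brendle \cite{Brendle2} for non-collapsed solitons and by Y.~Lai \cite{Lai} for positively curved solitons asymptotic to a ray. Their proofs are much longer.

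In this paper, we prove Theorem \ref{main.theorem} without the Cotton tensor, the cut-off, the ODE comparison, or any classification theorem. Let $E$ be the difference between $\Ric$ and the Ricci tensor that the Bryant soliton would have for the same value of $\nabla f$. We show that the vector field $X = \nabla R + \psi(R) \, \nabla f$ equals $-2 \, E(\nabla f)$, and that
\[e^{-u(R)} \, \Div(e^{u(R)} \, X) = u'(R) \, |X|^2 - 2 \, |E|^2\]
on all of $M$. Because the Bryant soliton has positive curvature, the right hand side is negative unless $E=0$. Thus (\ref{flux}) forces $E=0$. This equation prescribes the whole Hessian of $f$, so the isometry can be read off along geodesics.

The plan of integrating $\Div(e^{u(R)} \, X)$, and the device of evaluating an identity on the Bryant soliton to obtain the equation for $\psi$, are taken from \cite{Brendle1}, which in turn draws on D.C.~Robinson's work \cite{Robinson}. Where $R<1$, the identity above is equivalent to Brendle's, but we derive it directly. A model Ricci tensor of the form used below, with coefficients extended smoothly to the tip, appears in the work of P.Y.~Chan and Y.~Lai \cite[Section 4]{Chan-Lai} on asymptotically cylindrical solitons in dimension $n \geq 4$. Their coefficients are functions of $f$, and they conclude by means of the positive mass theorem and \cite{Cao-Chen}. Ours are functions of $R$, which makes $E$ trace-free and ties it to $X$. The last step is E.~Cartan's classical construction of a local isometry, used in the spirit of M.~Obata's theorem \cite{Obata}.

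\section{The key identity}

We begin with the behavior of $\psi$.

\begin{lemma}
\label{psi}
The function $\psi$ extends smoothly to $(0,1]$. It satisfies $\psi(1) = \frac{2}{3}$ and $0 < \psi(s) < s$ for all $s \in (0,1]$.
\end{lemma}

\textbf{Proof.}
Restrict the potential of the Bryant soliton to a unit speed geodesic which passes through the origin at $r=0$, and let $h(r)$ be its derivative. Then $h$ is odd, $h' = \Ric(\partial_r,\partial_r) > 0$, and $h^2 = 1-R$. Hence $h$ is a diffeomorphism from $\mathbb{R}$ onto $(-1,1)$. Since $R' = -2hh'$, we have
\begin{equation}
\label{radial}
\psi(1-h^2) = 2h' = 2 \, \Ric(\partial_r,\partial_r)
\end{equation}
for $r \neq 0$. The right hand side is a smooth even function of $h \in (-1,1)$. By Whitney's theorem \cite{Whitney}, every such function is a smooth function of $h^2 \in [0,1)$. This gives the extension, and shows that it is positive. At the origin, $\Ric = \frac{1}{3} \, g$ by symmetry, so $\psi(1) = \frac{2}{3}$. Finally, $\frac{1}{2} \, (R - \psi(R)) = \frac{1}{2} \, R - \Ric(\partial_r,\partial_r)$ is the sectional curvature of the plane orthogonal to $\partial_r$, and is therefore positive. \qed \\

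By Lemma \ref{psi}, the functions
\[a(s) = \frac{2s - \psi(s)}{4}, \qquad b(s) = \frac{3 \, \psi(s) - 2s}{4(1-s)}\]
are smooth on $(0,1]$. So is $u$, because its definition gives
\begin{equation}
\label{derivative.of.u}
\psi \, u' = \psi' + \frac{3\psi-2}{2(1-s)} = \psi' + 2b - 1.
\end{equation}

Now let $(M,g,f)$ be any three-dimensional steady gradient Ricci soliton with $R>0$. By (\ref{normalization}), $R$ takes values in $(0,1]$. In formulas on $M$, the functions $a$, $b$, $\psi$, $u$ and their derivatives are evaluated at $R$. We define smooth tensor fields on $M$ by
\[S = a \, g + b \, df \otimes df, \qquad E = \Ric - S, \qquad X = \nabla R + \psi \, \nabla f.\]
Since $a + (1-R) \, b = \frac{1}{2} \, \psi$, we have $S(\nabla f) = \frac{1}{2} \, \psi \, \nabla f$. The eigenvalues of $S$ are $\frac{1}{2} \, \psi$, $a$, $a$, and their sum is $R$. In particular, (\ref{radial}) and rotational symmetry show that $E=0$ on the Bryant soliton.

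Differentiating (\ref{normalization}), and then taking the divergence with the help of the contracted Bianchi identity, we obtain the standard formulas
\begin{equation}
\label{standard}
\nabla R = -2 \, \Ric(\nabla f), \qquad \Delta R = -\langle \nabla R,\nabla f \rangle - 2 \, |\Ric|^2.
\end{equation}
Consequently,
\begin{equation}
\label{E.and.X}
\tr E = 0, \qquad X = -2 \, E(\nabla f).
\end{equation}

\begin{proposition}
\label{identity}
At every point of $M$, we have
\begin{equation}
\label{key}
e^{-u} \, \Div(e^u \, X) = u' \, |X|^2 - 2 \, |E|^2.
\end{equation}
Moreover, $(1-s) \, u'(s) < \frac{3}{4}$ for all $s \in (0,1]$.
\end{proposition}

\textbf{Proof.}
By (\ref{E.and.X}), we have $2 \, \langle E,S \rangle = -b \, \langle X,\nabla f \rangle$. Thus
\begin{align*}
|\Ric|^2 &= |E|^2 - b \, \langle X,\nabla f \rangle + \tfrac{1}{4} \, \psi^2 + 2a^2, \\
\langle \nabla R,\nabla f \rangle &= \langle X,\nabla f \rangle - (1-R) \, \psi.
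\end{align*}
Together with (\ref{standard}) and $\Delta f = R$, this gives
\begin{align*}
\Div X &= -2 \, |\Ric|^2 + (\psi'-1) \, \langle \nabla R,\nabla f \rangle + R \, \psi \\
&= -2 \, |E|^2 + (\psi'+2b-1) \, \langle X,\nabla f \rangle + q(R),
\end{align*}
where
\[q(s) = \psi(s) - (1-s) \, \psi(s) \, \psi'(s) - \tfrac{3}{4} \, \psi(s)^2 - s \, (s-\psi(s)).\]
On the Bryant soliton, $E$ and $X$ vanish while $R$ takes every value in $(0,1]$. Hence $q$ is identically zero. In view of (\ref{derivative.of.u}), we are left with
\[\Div X = -2 \, |E|^2 + u' \, \langle X,\psi \, \nabla f \rangle,\]
and adding $u' \, \langle X,\nabla R \rangle$ to both sides proves (\ref{key}). Finally, (\ref{derivative.of.u}), the equation $q=0$, and Lemma \ref{psi} yield
\[(1-s) \, \psi^2 \, u' = (1-s) \, \psi \, \psi' + \tfrac{3}{2} \, \psi^2 - \psi = \tfrac{3}{4} \, \psi^2 - s \, (s-\psi) < \tfrac{3}{4} \, \psi^2\]
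on $(0,1]$, which is the second statement. \qed \\

\begin{corollary}
\label{sign}
We have $\Div(e^u \, X) \leq 0$ on $M$, and the inequality is strict wherever $E \neq 0$.
\end{corollary}

\textbf{Proof.}
Where $u' \leq 0$, this is immediate from (\ref{key}). Suppose that $u' > 0$. If $\lambda$ is an eigenvalue of $E$, then the other two add up to $-\lambda$, so $|E|^2 \geq \frac{3}{2} \, \lambda^2$. Therefore
\[u' \, |X|^2 = 4 \, u' \, |E(\nabla f)|^2 \leq \tfrac{8}{3} \, (1-R) \, u' \, |E|^2.\]
By Proposition \ref{identity}, the coefficient of $|E|^2$ is less than $2$, and (\ref{key}) again gives the claim. \qed

\section{Proof of Theorem \ref{main.theorem}}

By the divergence theorem, (\ref{flux}) says that $\int_{\Omega_l} \Div(e^u \, X) \to 0$. Since the domains $\Omega_l$ exhaust $M$, Corollary \ref{sign} forces $E=0$ everywhere. Thus $X=0$ and
\begin{equation}
\label{hessian}
D^2 f = \Ric = a(R) \, g + b(R) \, df \otimes df.
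\end{equation}
As $R$ is positive and tends to zero at infinity, it has a maximum point $p$. There we have $\psi \, \nabla f = -\nabla R = 0$, so $\nabla f(p) = 0$ and $R(p) = 1$.

Let $\gamma$ be a unit speed geodesic with $\gamma(0) = p$, and choose a parallel orthonormal frame along $\gamma$ whose first vector is $\gamma'$. Let $V(r) \in \mathbb{R}^3$ be the vector of components of $\nabla f(\gamma(r))$ in this frame. By (\ref{normalization}) and (\ref{hessian}), we have $|V|<1$ and
\[V' = a(1-|V|^2) \, e_1 + b(1-|V|^2) \, V_1 \, V, \qquad V(0) = 0,\]
where $e_1 = (1,0,0)$. The right hand side is smooth on the open unit ball, so this initial value problem has only one solution. The same problem arises along a geodesic issuing from the origin $o$ of the Bryant soliton, where (\ref{hessian}) also holds. Hence $\nabla f$ has the same components along both geodesics. By (\ref{hessian}), so does the Ricci tensor. Since the dimension is $3$, so does the full curvature tensor.

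Fix a linear isometry $I$ from the tangent space at $o$ to $T_p M$. The map $\exp_o$ is a diffeomorphism, so
\[\Phi = \exp_p \circ \, I \circ \exp_o^{-1}\]
is a smooth map from the Bryant soliton to $M$. We have just seen that the Jacobi equations along corresponding radial geodesics coincide in parallel frames. The differential of the exponential map is given by Jacobi fields, so $\Phi$ is a local isometry (cf. \cite[Chapter 8, Theorem 2.1]{doCarmo}). A local isometry from a complete manifold to a connected one is a covering map. Moreover, $\Phi^{-1}(p) = \{o\}$, because $o$ is the only point of the Bryant soliton at which $R=1$. The covering therefore has a single sheet, and $\Phi$ is an isometry. \qed

\end{document}
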